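# A short extremal proof that 2/3-EFX allocations exist for four types of agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** HV, Mehta and Nimbhorkar proved that a complete 2/3-EFX allocation exists for any number of agents with at most four distinct additive valuations. We give a short proof from first principles. One extremal choice and one exchange lemma replace their eleven-rule algorithm, its invariants and its termination analysis.

## 1. Introduction

There are $n$ agents and a finite set $M$ of indivisible goods. Agent $i$ has a nonnegative additive valuation $v_i$. The agents are partitioned into *types*, and agents of one type have the same valuation. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

An *allocation* is a tuple $X=(X_1,\dots,X_n)$ of disjoint subsets of $M$, called bundles. It is *complete* if the bundles cover $M$. For $0<\alpha\le1$, it is *$\alpha$-EFX* if
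$$v_i(X_i)\ge\alpha\,v_i(X_j-g)\qquad\text{for all agents } i,j \text{ and all } g\in X_j .$$
The removed good $g$ may have value zero.

**Theorem 1** (HV, Mehta and Nimbhorkar [1]). *Every instance with at most four types has a complete $2/3$-EFX allocation.*

### Previous results

Complete EFX allocations ($\alpha=1$) exist for three agents [5] and for three types [6]. The factor $0.618$ is attainable for any number of agents [4]. The factor $2/3$ was obtained for seven agents by Amanatidis, Filos-Ratsikas and Sgouritsa [2], and for eight agents in [7]. I know of two routes to Theorem 1.

* **The original proof [1].** It starts from the nine-rule algorithm of [2], works with three kinds of envy graph, and imports the analysis of that algorithm. It then adds two "pseudo-cycle" rules, proves that they preserve the invariants, and proves termination again. A case analysis of the output follows.
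* **The general bound [3].** A very recent preprint of HV obtains the factor $1/\sqrt2$ for all additive instances, which is stronger than Theorem 1. It uses a completion procedure that may lower utilities and release allocated goods. An earlier version, with factor $0.6477$, has about 35 pages and also uses a maximum-product matching, a rescaling and three allocation passes. I have not examined the full proof of the $1/\sqrt2$ version, so my comparison with it rests on its author's description.

### What is new

The contribution is the proof. We give each *type* a single threshold and maximise the sum of the thresholds, with one tie-break. A single exchange lemma (Lemma 2) then covers the cycle, path and pseudo-cycle rules of [1, 2] at once. There is no list of rules whose invariants and termination must be checked. After the extremal choice, no utility decreases and no good is released. The proof uses no outside result. Like [1], it gives no polynomial running time.

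Several ideas are borrowed.

* Starting from bundles of at most two goods, and comparing pairs with singletons at the rate $3/2$, comes from [2]. The same weights appear in [1] in a termination proof for one subroutine.
* Leaders of types come from [6].
* Exchanges that start at a non-leader, and counting heavy goods against sources, come from [1].
* Step 4 is envy-cycle elimination [8], as used in [4, 9].

Section 2 is the whole proof of Theorem 1. The appendix is independent of it and gives a short direct proof of the second result of [1], on unallocated goods.

## 2. Proof of Theorem 1

For a set $S$ of one or two goods, define its *score* for agent $i$ by
$$u_i(S)=\begin{cases}v_i(S)&\text{if }|S|=1,\\[2pt] \tfrac32\,v_i(S)&\text{if }|S|=2.\end{cases}$$

We may assume $|M|\ge 2n+2$. Indeed, we can add goods that are worthless to everyone, and deleting them at the end preserves $2/3$-EFX.

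Now fix $M$ and the partition into types. The tuples of type valuations that admit a complete $2/3$-EFX allocation form a finite union of closed sets, one for each allocation. So it suffices to treat a dense set of tuples. We may therefore assume that all goods have positive value and that no agent gives the same score to two different sets.

### Step 1. An extremal allocation

Let $X$ be an allocation in which every bundle is a singleton or a pair. The *threshold* of agent $i$ is
$$t_i=\min\{u_i(X_j): j\text{ has the same type as }i\}.$$
The unique agent $j$ attaining this minimum is the *leader* of the type. Agent $i$ *wants* a singleton or pair $S$ if $u_i(S)>t_i$. Thus agents of one type want the same sets, and an agent wants her own bundle exactly when she is not a leader.

A good $g$ is *free* if nobody wants $\{g\}$, that is, if $v_i(g)\le t_i$ for all $i$. A set is *legal* if it is a singleton or a pair of free goods. Legal sets stay legal when thresholds rise. Call $X$ *admissible* if all its bundles are legal. For example, giving one good to each agent is admissible.

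> **Fix an admissible $X$ that maximises $\sum_i t_i$ and, subject to this, maximises $\sum_i v_i(X_i)$.**

From now on, all these terms refer to this $X$. Let $P$ be the set of unallocated goods, so $|P|\ge2$. Draw an arc $i\to j$ whenever $j$ is a leader and $i$ wants $X_j$. A *source* is a leader whose bundle nobody wants.

**Lemma 2 (exchange).** *If there is a path, possibly of length zero, from an agent $a$ to a leader $\ell$, then $\ell$ wants no legal subset of $X_a\cup P$.*

*Proof.* Suppose $\ell$ wants such a set $S$, and take a simple path from $a$ to $\ell$. Give $S$ to $\ell$, and give every other agent on the path the old bundle of her successor. The resulting bundles are disjoint and legal. Every agent on the path receives a set she wants, so no threshold falls, and the new allocation is admissible. All agents of $\ell$'s type now hold sets they wanted, so their threshold rises. This contradicts the choice of $X$. ∎

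The lemma has three immediate consequences.

**(A)** *Every good in $P$ is free, and any two goods in $P$ are together worth at most $\frac23t_i$ to each agent $i$.*

Apply the lemma with $a=\ell$ to every leader, first for singletons and then for pairs. Since $|P|\ge2$, we also get $v_i(g)\le\frac23t_i$ for all $g\in P$.

**(B)** *Every leader is reachable from a source.*

All vertices of a cycle would be leaders, and an arc $\ell\to a$ on it would contradict the lemma for the set $X_a$. So the graph is acyclic. If a leader is not a source, then some agent wants her bundle, and hence some leader does. Walking backwards through leaders therefore ends at a source.

**(C)** *Every source $s$ holds a pair.*

Otherwise her single good is free. For any $g\in P$, the pair $X_s+g$ is then legal and $s$ wants it, contrary to the lemma.

### Step 2. There are few heavy goods

Let
$$w_i=\min\{v_i(X_j): j\text{ has the same type as }i\}.$$
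By the definition of scores, $t_i\le\frac32w_i$. A good $g\in P$ is *heavy for $i$* if $v_i(g)>\frac12w_i$. This depends only on the type of $i$. A good is *heavy* if it is heavy for someone.

**(D)** *If some good $g$ is heavy for $i$, then $t_i\le w_i$.*

Let $j$ attain the minimum defining $w_i$. Suppose $X_j$ is a pair. Its less valuable good is worth at most $\frac12w_i$ to $j$, so replacing that good by $g$ raises $j$'s value. No threshold falls, and $g$ is free, so the allocation stays admissible. This contradicts the choice of $X$. Hence $X_j$ is a singleton, and $t_i\le u_i(X_j)=w_i$.

It follows that each type has at most one heavy good: two would together be worth more than $w_i\ge t_i$, contrary to (A). The type of a source $s$ has none, because (C) gives $w_s\le v_s(X_s)=\frac23t_s<t_s$. Distinct sources have distinct types. So if there are $h$ heavy goods and $\sigma$ sources, then
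$$h+\sigma\le4\qquad\text{and}\qquad\sigma\ge1. \tag{1}$$

### Step 3. Allocating the heavy goods

We add all heavy goods to bundles of $X$ so that the result is $2/3$-EFX. Bundles only grow, so each agent $i$ keeps value at least $w_i$.

Call a set $B$ *fine for $i$* if $v_i(B-g)\le\frac32w_i$ for all $g\in B$. Agent $i$ satisfies the $2/3$-EFX condition towards any bundle that is fine for her. Every bundle of $X$ is fine for everyone, since it is legal and $t_i\le\frac32w_i$.

**(E)** *If $i$ does not want $X_j$ and $g\in P$, then $X_j+g$ is fine for $i$.*

If $X_j$ is a singleton, each good of $X_j+g$ is worth at most $t_i\le\frac32w_i$ to $i$. If $X_j$ is a pair, then $v_i(X_j)\le\frac23t_i\le w_i$. When $g$ is not heavy for $i$, this gives $v_i(X_j+g)\le\frac32w_i$. When $g$ is heavy for $i$, (A) and (D) give $v_i(X_j+g)\le\frac43t_i\le\frac43w_i$.

**Case $h\le\sigma$.** Give the heavy goods to distinct sources. By (E), the new bundles are fine for everyone.

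**Case $h>\sigma$.** By (1), there is a single source $s$, and $h\in\{2,3\}$. All goods in $X_s\cup P$ are free, by (A), (C) and admissibility. Every leader is reachable from $s$, by (B). So Lemma 2 shows that any two goods of $X_s\cup P$ are together worth at most $\frac23t_i$ to each agent $i$. Averaging over pairs gives
$$v_i(S)\le\tfrac13|S|\,t_i\qquad\text{for all } i \text{ and all } S\subseteq X_s\cup P\text{ with }|S|\ge2. \tag{2}$$

Give two heavy goods to $s$. Her bundle now has four goods, so it is fine for everyone by (2) with $|S|=3$. This settles $h=2$.

If $h=3$, give the last heavy good $g$ to an agent $d$ of $s$'s type whose current bundle is least valuable under $v_s$. No agent of that type envies $d$ before this addition, and $g$ is not heavy for that type. So each of them values $d$'s new bundle at most $\frac32$ times her own.

Now let $i$ have another type. Since $h=3$, each of the other three types has a heavy good, so $t_i\le w_i$ by (D).

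* If $d=s$, the new bundle has five goods. By (2), any four of them are worth at most $\frac43t_i\le\frac43w_i$ to $i$. So the bundle is fine for $i$.
* If $d\ne s$, the new bundle is $X_d+g$. Agent $d$ has the same outgoing arcs as $s$, so there is a path from $d$ to the leader of $i$'s type. By Lemma 2, $i$ does not want the legal set $X_d$. By (E), $X_d+g$ is fine for $i$.

### Step 4. Allocating the remaining goods

We now have a $2/3$-EFX allocation $Y$ with $v_i(Y_i)\ge w_i$ for all $i$. Every unallocated good $g$ satisfies $v_i(g)\le\frac12w_i$ for all $i$.

Say that $i$ *envies* $j$ if $v_i(Y_j)>v_i(Y_i)$. While there is a cycle of envy, give each agent on it the bundle of her successor. The collection of bundles is unchanged, no agent's value falls, and the total value rises. So the properties above persist, and eventually there is no cycle. Then some agent $j$ is envied by nobody.

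Give $j$ any unallocated good $g$. For every $i$,
$$v_i(Y_j+g)\le v_i(Y_i)+\tfrac12w_i\le\tfrac32v_i(Y_i),$$
so the properties persist again. Repeat until all goods are allocated. This proves Theorem 1. ∎

## Appendix. Few unallocated goods for $k$ types

The second result of [1] is a $(1-\varepsilon)$-EFX allocation with $\tilde O(\sqrt{k/\varepsilon})$ unallocated goods. It is derived there from a cited bound on the rainbow cycle number.

The proof below is self-contained. It uses minimal envied sets from [10], the exchange from [11], and the random choice from [12]. The Cauchy–Schwarz inequality replaces the split into high-demand and low-demand goods.

**Theorem 3.** *Suppose there are at most $k$ types. Let $0<\varepsilon<1$ and $K=k/\varepsilon$. There is a $(1-\varepsilon)$-EFX allocation $X$ whose set $P$ of unallocated goods satisfies $v_i(P)\le v_i(X_i)$ for all $i$, and $|P|\le1+\sqrt{K\ln K}$.*

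*Proof.* Among all $(1-\varepsilon)$-EFX allocations, choose $X$ to maximise $\sum_i v_i(X_i)$ and, subject to this, to minimise $p=|P|$. There is no envy cycle, since rotating bundles along it would raise the sum. Nobody prefers $P$ to her own bundle. Otherwise, take a minimal subset of $P$ that someone prefers to her own bundle, and give it to her instead. This preserves $(1-\varepsilon)$-EFX and raises the sum.

For each envied agent, choose as her parent one agent who envies her. This gives a forest whose roots are the unenvied agents. Let $r(i)$ be the root of $i$'s tree. In each type, choose as *representative* an agent with a least valuable bundle. For $g\in P$, put
$$V_g=\{r(\ell):\ell\text{ is a representative and }v_\ell(g)>\varepsilon\,v_\ell(X_\ell)\}.$$
Since $v_\ell(P)\le v_\ell(X_\ell)$, each representative contributes to at most $1/\varepsilon$ of these sets. Hence $\sum_{g\in P}|V_g|\le K$.

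Say that $i$ *craves* $S$ if $(1-\varepsilon)v_i(S)>v_i(X_i)$. For each root $s$ and each $g\in P$, someone craves $X_s+g$, since otherwise we could give $g$ to $s$. Let $S(s,g)$ be a minimal subset of $X_s+g$ that someone craves. The representative $\ell=\ell(s,g)$ of her type craves it too. Since $\ell$ does not envy $s$,
$$v_\ell(g)>\frac{v_\ell(X_\ell)}{1-\varepsilon}-v_\ell(X_\ell)\ge\varepsilon\,v_\ell(X_\ell).$$
Thus $f(s,g):=r(\ell(s,g))$ lies in $V_g$. In particular, every $V_g$ is nonempty, and $p\le K$.

Suppose $p>1+\sqrt{K\ln K}$. Choose $\rho(g)\in V_g$ uniformly and independently for each $g\in P$. Fix $g$ and condition on $\rho(g)=s$. The probability that no $g'\ne g$ satisfies $\rho(g')=f(s,g')$ is
$$\prod_{g'\ne g}\Bigl(1-\frac1{|V_{g'}|}\Bigr)\le\exp\Bigl(-\sum_{g'\ne g}\frac1{|V_{g'}|}\Bigr)\le e^{-(p-1)^2/K}<\frac1K\le\frac1p,$$
where the second inequality is Cauchy–Schwarz. By the union bound, there is a choice of $\rho$ such that every $s\in\rho(P)$ has a good $\gamma(s)\in P$ with $\rho(\gamma(s))=f(s,\gamma(s))$.

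The map $s\mapsto\rho(\gamma(s))$ on $\rho(P)$ has a cycle $s_1,\dots,s_q$, with $q\ge1$ and indices taken modulo $q$. The goods $g_j=\gamma(s_j)$ are distinct, because the roots $\rho(g_j)=s_{j+1}$ are distinct. The agent $\ell_j=\ell(s_j,g_j)$ lies in the tree rooted at $s_{j+1}$.

For each $j$, give $S(s_j,g_j)$ to $\ell_j$, and give every other agent on the tree path from $s_{j+1}$ to $\ell_j$ the old bundle of her successor. These paths lie in different trees, and each $s_j$ gives up her old bundle, so the new bundles are disjoint. Every agent on the paths gains, and nobody craves a proper subset of any $S(s_j,g_j)$. The new allocation is therefore $(1-\varepsilon)$-EFX and has a larger sum, a contradiction. ∎
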